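\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ot}{\Omega_T}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[H\"older continuity for a network formation system]{A short proof of H\"older continuity for a planar elliptic-parabolic system of network formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Xu's theorem that weak solutions of the Hu--Cai network formation system are H\"older continuous in two space dimensions. The proof rests on a linear elliptic estimate at a fixed time, which comes from a Jacobian identity and Trudinger's inequality. It also yields higher integrability of the pressure gradient and explicit H\"older exponents.
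\end{abstract}
\maketitle

\section{Introduction}

Fix $T>0$ and a bounded Lipschitz domain $\Omega\subset\R^2$, and write $\ot=\Omega\times(0,T)$. This note concerns the system
\begin{align}
-\dv\left[(I+\m\otimes\m)\nabla p\right]&=S(x)&&\text{in }\ot,\label{e1}\\
\partial_t\m-D^2\Delta\m+|\m|^{2(\gamma-1)}\m&=E^2(\m\cdot\nabla p)\nabla p&&\text{in }\ot,\label{e2}
\end{align}
where $p$ is scalar, $\m$ takes values in $\R^2$, and $\m\otimes\m=\m\m^T$. The hypotheses on the data are:
\begin{enumerate}
\item[(H1)] $S\in L^q(\Omega)$ for some $q>1$;
\item[(H2)] $D>0$, $E>0$, and $\gamma>\frac12$.
\end{enumerate}

The model goes back to Hu and Cai \cite{HC}. It couples the pressure $p$ in a biological transportation network to the conductance $\m$ of the network. One adds the conditions
\begin{equation}\label{e3}
\m(\cdot,0)=\m_0\ \text{ in }\Omega,\qquad p=0,\quad \m=0\ \text{ on }\partial\Omega\times(0,T),
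\end{equation}
with
\begin{enumerate}
\item[(H3)] $\m_0\in\big(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega)\big)^2$.
\end{enumerate}
By a weak solution of \eqref{e1}--\eqref{e3} we mean a pair $(\m,p)$ such that:
\begin{enumerate}
\item[(D1)] $\m\in L^\infty\big(0,T;(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega))^2\big)$, $\partial_t\m\in (L^2(\ot))^2$, $p\in L^\infty(0,T;W^{1,2}_0(\Omega))$, and $\m\cdot\nabla p\in L^\infty(0,T;L^2(\Omega))$;
\item[(D2)] $\m$, as an element of $C([0,T];(L^2(\Omega))^2)$, equals $\m_0$ at $t=0$;
\item[(D3)] \eqref{e1} and \eqref{e2} hold in $\mathcal D'(\ot)$.
\end{enumerate}
For the existence of weak solutions see \cite{HMP,HMPS}, and for their partial regularity see \cite{LX,X6}. Xu \cite{X} proved interior H\"older continuity in the plane, namely \eqref{main} and \eqref{main2} below for some $\alpha,\beta\in(0,1)$. We prove his theorem in the following more precise form.

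\begin{thm}\label{mth}
Under \textup{(H1)--(H3)}, every weak solution of \eqref{e1}--\eqref{e3} satisfies
\begin{align}
p&\in L^\infty(0,T;C^\alpha_{\loc}(\Omega))&&\text{for all }\ 0<\alpha<\min\{1,\,2-2/q\},\label{main}\\
\m&\in\big(C^{\beta,\beta/2}_{\loc}(\ot)\big)^2&&\text{for all }\ 0<\beta<\min\{1,\,4-4/q\}.\label{main2}
\end{align}
\end{thm}

The only earlier proof known to us is the one in \cite{X}. It starts from a logarithmic modulus of continuity for $p$ and Stummel--Kato bounds for the energy density, both established in \cite{X8}. Comparison with caloric functions and a logarithmic version of the Campanato--Morrey iteration lemma then show that $\m$ is locally bounded. The theory of uniformly elliptic equations is applied to $p$, and a regularity criterion from \cite{X6} is applied to $\m$. We use none of these steps.

The obstacle is that the matrix
\[
A=I+\m\otimes\m
\]
need not be bounded, while the energy bounds put the right-hand side of \eqref{e2} only in $L^\infty(0,T;L^1(\Omega))$. Our observation is that one need not bound $\m$ first. The condition $\m(\cdot,t)\in W^{1,2}$ already forces $\nabla p(\cdot,t)\in L^s_{\loc}$ for some $s>2$, through \eqref{e1} alone. After that, \eqref{e2} can be treated as a linear heat equation.

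We need two ingredients. To avoid boundary terms we state them on the torus $\T=\R^2/\mathbb Z^2$. We write $\|\cdot\|_r$ for the norm of $L^r(\T)$ and $\bar v$ for the mean of $v$. Matrices carry the Frobenius norm, and the constant $c$ may change from line to line. The first ingredient is the classical estimate behind Trudinger's inequality \cite{Tr}.

\begin{lem}\label{tru}
There is an absolute constant $c$ such that
\[
\|v\|_k\le\|v\|_1+c\sqrt k\,\|\nabla v\|_{\frac{2k}{k+1}}\qquad\text{for all $v\in C^\infty(\T)$ and $k\ge1$.}
\]
\end{lem}

\begin{proof}
On the unit square $Q$ we have $|v(x)-\bar v|\le c\int_Q|x-y|^{-1}|\nabla v(y)|\,dy$; see \cite[Lemma 7.16]{GT}. Put $r=\frac{2k}{k+1}$, so that $1+\frac1k=\frac1r+\frac1r$ and $\int_{|x|<2}|x|^{-r}dx\le4\pi k$. Young's convolution inequality gives $\|v-\bar v\|_k\le c(4\pi k)^{\frac12+\frac1{2k}}\|\nabla v\|_r\le c\sqrt k\,\|\nabla v\|_r$.
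\end{proof}

The second ingredient is the linear estimate that carries the proof.

\begin{thm}\label{ell}
Let $1<q<2<s<\frac{2q}{2-q}$, and let $A=I+\m\otimes\m$ with $\|\m\|_{W^{1,2}(\T)}\le M$. Suppose that $u\in W^{1,2}(\T)$ and $f\in L^q(\T)$ satisfy
\begin{equation}\label{lin}
-\dv(A\nabla u)=f\quad\text{in }\mathcal D'(\T).
\end{equation}
Then $\|\nabla u\|_s\le c\|f\|_q$, where $c$ depends only on $q$, $s$, and $M$.
\end{thm}

To prove it we show that $\w=A^{1/2}\nabla u$ satisfies a distortion inequality, \eqref{dist} below. The point of the square root is that $A^{1/2}$, unlike $A$, is a globally Lipschitz function of $\m$. The inequality bounds a weighted Dirichlet integral of $\ln(1+|\w|^2)$, and Lemma \ref{tru} then bounds every moment of $\w$.

Several of these ideas have earlier sources. Treating the gradient of a solution of a planar elliptic equation as a quasiconformal map is classical \cite[Chapter 12]{GT}. The function $\ln(A\nabla u\cdot\nabla u)$ was used by Alessandrini \cite{A}. Xu \cite{X4} derived a second-order equation for it in the present model and obtained global strong solutions, for small data as explained in \cite{X}. Dividing a distortion inequality by a power of the modulus of the map, so that the Jacobian term integrates to zero, is a device used by Kangasniemi and Onninen \cite{KO}; see \cite{DKO} for such inequalities with unbounded distortion. Related results at the $W^{1,2}$ threshold are in \cite{CFMOZ} for uniformly elliptic Beltrami equations and in \cite{BBC} for scalar conductivities. The duality argument in Step 4 below is standard; compare \cite{B}.

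Section 2 contains the proofs of both theorems.

\section{Proof of main results}

We prove Theorem \ref{ell} first and then deduce Theorem \ref{mth}. We use freely that $W^{1,2}$ embeds in $L^k$ for every finite $k$.

\begin{proof}[Proof of Theorem \ref{ell}]
In Steps 1--3 we assume that $\m$, $u$, and $f$ are smooth. All constants depend on $\m$ only through $M$. Set
\[
\lambda=\sqrt{1+|\m|^2},\qquad B=I+\frac{\m\otimes\m}{1+\lambda},\qquad \w=B\nabla u.
\]
The symmetric matrix $B$ has eigenvalue $\lambda$ along $\m$ and eigenvalue $1$ orthogonally to $\m$. Hence $B^2=A$, $\det B=\lambda$, and $|\nabla u|\le|\w|$. Since $|\m|\le\lambda$, differentiation gives
\begin{equation}\label{lip}
|\nabla\lambda|\le|\nabla\m|,\qquad|\nabla B|\le3|\nabla\m|.
\end{equation}
Testing \eqref{lin} with $u-\bar u$ and using the Sobolev--Poincar\'e inequality, we get $\|\w\|_2^2\le c(r)\|f\|_r\|\nabla u\|_2$ for each $r>1$. Thus
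\begin{equation}\label{en}
\|\nabla u\|_2\le\|\w\|_2\le c(r)\|f\|_r\qquad\text{for all }r>1.
\end{equation}

\smallskip
\emph{Step 1: a distortion inequality.}
Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then $BJB=(\det B)J=\lambda J$ and $\dv(J\nabla u)=0$, so
\begin{equation}\label{sys}
\dv(B\w)=-f,\qquad\dv(BJ\w)=\nabla\lambda\cdot J\nabla u.
\end{equation}
Put $H=(\nabla\w)B$, where $(\nabla\w)_{ij}=\partial_jw_i$, and expand the two divergences by the product rule. The terms in which the derivative falls on $\w$ add up to $\tr H$ and $\tr(JH)$, respectively. By \eqref{lip}, the remaining terms and $\nabla\lambda\cdot J\nabla u$ are bounded by $c|\nabla\m||\w|$. Therefore
\[
|\tr H|+|\tr(JH)|\le|f|+c|\nabla\m||\w|.
\]
Every $2\times2$ matrix satisfies
\[
(\tr H)^2+(\tr(JH))^2=(H_{11}+H_{22})^2+(H_{12}-H_{21})^2=|H|^2+2\det H.
\]
Here $|H|\ge|\nabla\w|$ because $B\ge I$, and $\det H=\lambda\det\nabla\w$. We conclude that
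\begin{equation}\label{dist}
|\nabla\w|^2+2\lambda\det\nabla\w\le c\left(f^2+|\nabla\m|^2|\w|^2\right).
\end{equation}

\smallskip
\emph{Step 2: the estimate for $f\in L^2$.}
We claim that
\begin{equation}\label{high}
\|\nabla u\|_\ell\le c(\ell,M)\|f\|_2\qquad\text{for all }\ell\in(2,\infty).
\end{equation}
By homogeneity it suffices to bound $\|\nabla u\|_\ell$ when $\|f\|_2\le1$. Divide \eqref{dist} by $\lambda(1+|\w|^2)$ and integrate over $\T$. The Jacobian term integrates to zero, because
\[
\frac{\det\nabla\w}{1+|\w|^2}=\partial_1\big(G(\w)\,\partial_2w_2\big)-\partial_2\big(G(\w)\,\partial_1w_2\big),\qquad G(a,b)=\int_0^a\frac{d\tau}{1+\tau^2+b^2}.
\]
Since $\lambda\ge1$, the function $v=\frac12\ln(1+|\w|^2)$ therefore satisfies
\begin{equation}\label{log}
\int_\T\frac{|\nabla v|^2}{\lambda}\,dx\le\int_\T\frac{|\nabla\w|^2}{\lambda(1+|\w|^2)}\,dx\le c\int_\T\left(f^2+|\nabla\m|^2\right)dx\le c.
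\end{equation}
Also $0\le v\le|\w|$, so $\|v\|_1\le c$ by \eqref{en}.

We now use Lemma \ref{tru} twice, with constants independent of $k\ge1$. Applied to $\lambda$, it gives $\|\lambda\|_k\le c\sqrt k$, in view of \eqref{lip}. H\"older's inequality and \eqref{log} then yield
\[
\|\nabla v\|_{\frac{2k}{k+1}}\le\|\lambda\|_k^{1/2}\,\|\lambda^{-1/2}\nabla v\|_2\le ck^{1/4}.
\]
Applied to $v$, the lemma now gives $\|v\|_k\le ck^{3/4}$. Since $|\nabla u|\le e^v$ and $k!\ge(k/e)^k$,
\[
\int_\T|\nabla u|^\ell dx\le\int_\T e^{\ell v}dx=1+\sum_{k=1}^\infty\frac{\ell^k\|v\|_k^k}{k!}\le1+\sum_{k=1}^\infty\left(\frac{ce\ell}{k^{1/4}}\right)^k<\infty.
\]
This proves \eqref{high}.

\smallskip
\emph{Step 3: interpolation.}
As $A$ is smooth and positive definite, for each smooth $g$ the equation $-\dv(A\nabla u)=g-\bar g$ has a unique smooth solution of mean zero. By \eqref{en} and \eqref{high}, the linear map $g\mapsto\nabla u$ extends to a bounded operator $L^r\to L^2$ for every $r\in(1,2)$, and this operator is bounded from $L^2$ to $L^\ell$ for every $\ell\in(2,\infty)$. By the Riesz--Thorin theorem it is bounded from $L^q$ to $L^s$, with norm controlled by those two norms, provided that
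\[
\frac1q=\frac{1-\theta}{r}+\frac\theta2,\qquad\frac1s=\frac{1-\theta}{2}+\frac\theta\ell\qquad\text{for some }\theta\in(0,1).
\]
The assumption on $q$ and $s$ says that $0<1-\frac2s<2-\frac2q<1$. For any $\theta\in(1-\frac2s,\,2-\frac2q)$, these two equations define exponents $r\in(1,2)$ and $\ell\in(2,\infty)$. The theorem follows in the smooth case.

\smallskip
\emph{Step 4: removing the smoothness assumption.}
Let $\m$, $u$, and $f$ be as in the statement. Given $g\in L^q(\T)$ of mean zero, mollify $\m$ and $g$; this does not increase their norms. By Step 3 the corresponding solutions of mean zero are bounded in $W^{1,s}(\T)$, and the coefficient matrices converge to $A$ in $L^2(\T)$. A weak limit point $u_g\in W^{1,s}(\T)$ of these solutions satisfies
\[
-\dv(A\nabla u_g)=g\quad\text{in }\mathcal D'(\T),\qquad \bar u_g=0,\qquad\|\nabla u_g\|_s\le c\|g\|_q.
\]
By \eqref{lin}, $f$ has mean zero. It remains to show that $h=u-\bar u-u_f$ vanishes. This function lies in $W^{1,2}(\T)$, has mean zero, and solves $\dv(A\nabla h)=0$. Since $s>2$ and $A\in L^k$ for all finite $k$, the form $(\phi,\psi)\mapsto\int_\T A\nabla\phi\cdot\nabla\psi\,dx$ is continuous on $W^{1,2}(\T)\times W^{1,s}(\T)$. Smooth functions are dense in both spaces, so we may test the equation for $u_h$ with $h$, and the equation for $h$ with $u_h$. As $A$ is symmetric, this gives
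\[
\int_\T h^2dx=\int_\T A\nabla h\cdot\nabla u_h\,dx=0.\qedhere
\]
\end{proof}

We return to a weak solution $(\m,p)$ of \eqref{e1}--\eqref{e3}. We may assume $q<2$: if $q\ge2$, then (H1) holds for every exponent in $(1,2)$, and these exponents together give the full ranges of $\alpha$ and $\beta$. Two lemmas remain, one for each equation.

\begin{lem}\label{pre}
If $2<s<\frac{2q}{2-q}$, then $p\in L^\infty(0,T;W^{1,s}_{\loc}(\Omega))$.
\end{lem}

\begin{proof}
Translating and dilating $x$ preserves the form of \eqref{e1}, so we may suppose that $\overline\Omega\subset(0,1)^2$. Let $\zeta\in C_0^\infty(\Omega)$. For a.e.\ $t$, equation \eqref{e1} holds in $\mathcal D'(\Omega)$, and the extensions by zero of $\m(\cdot,t)$ and $u=\zeta p(\cdot,t)$ belong to $W^{1,2}(\T)$. By the product rule they satisfy \eqref{lin} with
\[
f=\zeta S-2A\nabla p\cdot\nabla\zeta-p\,\dv(A\nabla\zeta),
\]
so that
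\[
|f|\le c\left(|S|+(1+|\m|^2)(|p|+|\nabla p|)+|p||\m||\nabla\m|\right).
\]
By (D1), $\nabla p$ and $\nabla\m$ are bounded in $L^2$, and $p$ and $\m$ are bounded in each $L^k$ with $k<\infty$, uniformly for a.e.\ $t\in(0,T)$. Since $q<2$, H\"older's inequality bounds $\|f\|_q$ independently of $t$. Theorem \ref{ell} then does the same for $\|\nabla(\zeta p)\|_s$.
\end{proof}

The second lemma is a standard fact about the heat equation; we include the proof for completeness.

\begin{lem}\label{heat}
Let $1<r<2$. If $\n\in (L^1(\R^2\times\R))^2$ has compact support and $\g=\partial_t\n-D^2\Delta\n$ belongs to $L^\infty(\R;(L^r(\R^2))^2)$, then $\n\in (C^{\beta,\beta/2}(\R^2\times\R))^2$ with $\beta=2-\frac2r$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $\partial_t-D^2\Delta$, equal to zero for $t\le0$. Since $\n$ has compact support, $\n=\Gamma*\g$. By scaling, for $\sigma>0$ the norms of $\Gamma(\cdot,\sigma)$, $\nabla\Gamma(\cdot,\sigma)$, and $\partial_t\Gamma(\cdot,\sigma)$ in $L^{r'}(\R^2)$, $r'=\frac r{r-1}$, are constant multiples of $\sigma^{-\frac1r}$, $\sigma^{-\frac1r-\frac12}$, and $\sigma^{-\frac1r-1}$. Let $|\xi|\le\rho$ and $0\le\tau\le\rho^2$. We use H\"older's inequality, then the triangle inequality for $\sigma<\rho^2$ and the derivative bounds for $\sigma>\rho^2$:
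\begin{align*}
|\n(x+\xi,t+\tau)-\n(x,t)|&\le c\int_\R\|\Gamma(\cdot+\xi,\sigma+\tau)-\Gamma(\cdot,\sigma)\|_{L^{r'}(\R^2)}\,d\sigma\\
&\le c\int_0^{2\rho^2}\sigma^{-\frac1r}d\sigma+c\int_{\rho^2}^\infty\left(\rho\,\sigma^{-\frac1r-\frac12}+\rho^2\sigma^{-\frac1r-1}\right)d\sigma\le c\rho^{2-\frac2r}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth}]
Let $2<s<\frac{2q}{2-q}$. Lemma \ref{pre} and Morrey's embedding give \eqref{main} with $\alpha=1-\frac2s$.

Next take $\chi\in C_0^\infty(\ot)$ and set $\n=\chi\m$. By \eqref{e2},
\[
|\partial_t\n-D^2\Delta\n|\le c\left(|\m||\nabla p|^2+|\m|^{2\gamma-1}+|\m|+|\nabla\m|\right)\mathbf 1_{\operatorname{supp}\chi}.
\]
By Lemma \ref{pre}, (D1), and $\gamma>\frac12$, the right-hand side belongs to $L^\infty(\R;L^r(\R^2))$ whenever $1<r<\min\{2,\frac s2\}$. Lemma \ref{heat} gives \eqref{main2} for all $0<\beta<\min\{1,2-\frac4s\}$. Letting $s$ increase to $\frac{2q}{2-q}$, we obtain the stated ranges of $\alpha$ and $\beta$.
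\end{proof}

\end{document}
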